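\documentclass[11pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\STAB}{\operatorname{STAB}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\vol}{\operatorname{vol}}
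\newcommand{\Tr}{\operatorname{Tr}}

\title[Facets of the Stabilizer Polytope]
{Matching Bounds for the Number of Facets of the Stabilizer Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F(n)$ be the number of facets of the $n$-qubit stabilizer polytope, or
equivalently the number of vertices of the dual polytope $\Lambda_n$. We show
that there is an absolute constant $c>0$ such that
$$
c\,n4^n\le\log_2F(n)\le\left(\tfrac12+o(1)\right)n4^n\quad(n\to\infty).
$$
This closes the gap between the lower bound $\Omega(4^n/n^2)$ of Liu and Liu
and the upper bound $n^24^n$ of Zurel, Okay, and Raussendorf, and improves
both. More generally, for qudits of any fixed prime dimension $p$ the
stabilizer polytope has $\exp(\Theta(d^2\log d))$ facets, where $d=p^n$. The
upper bound comes from a lattice volume estimate. The lower bound uses only
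uniform superpositions over linear subspaces. On a fixed fraction of the
qudits, a tensor power produces a deformed product of polygons with
exponentially many sides. The remaining qudits are used to make this
polyhedron rigid and to repeat it, in independent copies, over a constant
fraction of all matrix entries.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and put $d:=p^n$. The stabilizer polytope of $n$ qudits of
dimension $p$ is
$$
\STAB_{p,n}:=\conv\{\psi\psi^*:\psi\in\C^d\text{ is a stabilizer state}\}.
$$
It has dimension $d^2-1$, and we write $F_p(n)$ for its number of facets. Its
points are the free states in quantum computation with magic states
\cite{BK,VMGE}, so $F_p(n)$ is the number of linear inequalities needed to
test an arbitrary state for magic. By duality, $F_p(n)$ is also the number of
vertices of
$$
\Lambda_{p,n}:=\{H=H^*:\Tr H=1,\ \Tr(H\rho)\ge0\text{ for all }\rho\in\STAB_{p,n}\}.
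$$
These vertices form the phase space of the hidden variable model for universal
quantum computation introduced in \cite{ZOR20,ZORH}.

For qubits, $F_2(1)=8$, and $F_2(2)=22320$ by an enumeration of Reichardt
\cite{Reichardt}. Zurel, Okay, and Raussendorf \cite{ZOR24} drew attention to
the growth of $F_2(n)$ and to the width of the gap in
$$
\frac{n^2}2\le\log_2F_2(n)\le n^24^n.
$$
They obtained the upper bound from McMullen's upper bound theorem, and the
lower bound from the work of Karanjai, Wallman, and Bartlett \cite{KWB}.
Recently Liu and Liu \cite[Theorem~6]{LL} combined an inradius estimate with
the reverse Santal\'o inequality to prove
$$
\log_2F_2(n)\ge c\,\frac{4^n}{n^2}.
$$
This left a factor $n^4$ in the exponent. In particular, it did not decide
whether the number of facets is superexponential in the dimension of the
polytope. We determine the order of $\log F_p(n)$ for every prime $p$.

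\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every prime $p$ and every
$n\ge400$,
$$
\frac{n\,d^2}{100\,p^{12}}\le\log_2F_p(n)\le\frac{d^2}2\log_2(Cn^2d\log p).
$$
In particular, $F_p(n)=\exp(\Theta(d^2\log d))$ for fixed $p$.
\end{theorem}

For qubits, Theorem~\ref{thm:main} yields
$$
2^{-19}n4^n\le\log_2F_2(n)\le\frac12n4^n+O(4^n\log n).
$$
The constant in the lower bound has not been optimized, and we do not
determine the leading coefficient. Since the Clifford group has $2^{O(n^2)}$
elements modulo phases, the number of Clifford orbits of facets is also
$2^{\Theta(n4^n)}$. Moreover, only $(2t+1)^{4^n}$ inequalities have integer
Pauli coefficients of absolute value at most $t$. Hence all but a vanishing
fraction of the facets require an integer coefficient that is exponentially
large in $n$.

The lower bound also holds for the convex hull of any set of stabilizer states
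that contains the uniform superpositions over linear subspaces; see the comment
after Lemma~\ref{lem:subspace}. This covers the real stabilizer polytope and
the polytope of CSS states.

\subsection*{Proof strategy}

In suitable coordinates, $\STAB_{p,n}$ is a lattice polytope with the origin
in its interior. The pyramid over any facet then has volume at least
$1/(d^2-1)!$, and the upper bound follows by comparison with the total volume.
This way of counting is attributed to B\'ar\'any in \cite{KRSZ}, where it is
applied to $0/1$-polytopes. For qubits, the required estimate of the total
volume is that of \cite[Theorem~2]{LL}.

For the lower bound we count extreme rays of the dual cone, and we use that
their number cannot increase on passing to a face or to a linear image. The
intermediate objects are polyhedra of nonnegative matrices indexed by
$\Fp^k\times\Fp^k$, cut out by lower bounds on the sums of entries over sets
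$$
(x+L)\times(z+L),\qquad L\text{ a linear subspace of }\Fp^k.
$$
We call these sets \emph{rectangles}.

The first step is to find such a polyhedron with $\exp(c_pkp^{2k})$ vertices,
when the right-hand sides may be chosen freely. We split the $k$ coordinates
into one control coordinate and $m$ pairs. On a pair there is a linear
functional with three nonzero coefficients whose kernel is spanned by
rectangles. Applying it to $j$ of the pairs turns suitable rectangles into the
$2^j$ products of $j$ matrices from
$$
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\1&1\end{pmatrix},
$$
applied to a fixed vector. These are the edge normals of an unbounded polygon
with $2^j$ vertices. The tensor power contains $p^{4m}$ such polygons in
triangular position, and $j$ is on average proportional to $m$. They assemble
into a deformed product, in the spirit of Amenta and Ziegler \cite{AZ}.

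The second step realizes about $p^{2(n-k-3)}$ independent copies of this
polyhedron in the dual cone, for $k$ a small multiple of $n$. Each inequality
is switched on by a marker vector in $\Fp^n$, which is shared by all the
copies. The right-hand sides then become coordinates of the cone, and some of
the copies are given up in order to fix their ratios by additive relations.
Fixing heights by additive relations, so that the cells of a regular
triangulation become facets, is a device used by Castillo and Ferroni
\cite{CF} in their construction of $0/1$-polytopes with many facets. In their
setting the vertices can be chosen, whereas here the polytope is prescribed.

Section~\ref{sec:main-proof} derives Theorem~\ref{thm:main} from three
propositions. Section~\ref{sec:volume} contains the volume bound,
Section~\ref{sec:replication} the passage from rectangles to facets, and
Section~\ref{sec:rectangle} the construction of the polyhedron. A standard
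rounding lemma is proved in Appendix~\ref{sec:rounding}.

\section{Stabilizer states and basic inputs}

The letter $C$ denotes absolute constants whose value may vary, and $\log$
without a subscript is the natural logarithm. Subspaces are linear unless they
are called affine.

Let $V:=\Fp^n$ and identify $\C^d$ with $\C^V$, with standard basis
$(\delta_v)_{v\in V}$. For $a=(a',a'')\in V\times V$, the Weyl operator $D_a$
is given by
$$
D_a\delta_v:=\kappa_a\,e^{2\pi i\,a''\cdot v/p}\,\delta_{v+a'},
$$
where the phase $\kappa_a$ is chosen so that $D_a^p$ is the identity. These
$d^2$ operators form an orthogonal basis of the $d\times d$ matrices, and
$D_aD_b$ is a scalar multiple of $D_{a+b}$. An $n$-dimensional subspace
$\cL\subset V\times V$ is \emph{Lagrangian} if its Weyl operators commute.
Every $a$ lies in a Lagrangian subspace. The common unit eigenvectors of the
operators $D_a$, $a\in\cL$, taken up to phase, form an orthonormal basis; they
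are the \emph{stabilizer states} associated with $\cL$. The following facts
are standard; see \cite{AG,Gross,HDD}.

\begin{lemma}[Stabilizer states]\label{lem:stabilizer}
\emph{(i)} The number of stabilizer states is
$N=p^n\prod_{i=1}^n(p^i+1)\le p^{3n^2}$.

\emph{(ii)} If $\psi$ is associated with $\cL$ and $a\notin\cL$, then
$\psi^*D_a\psi=0$.

\emph{(iii)} The support of a stabilizer state $\psi$ is an affine subspace of
$V$, on which $|\psi_v|$ is constant.

\emph{(iv)} For every subspace $M\subset V$, the normalized indicator vector
$|M|^{-1/2}\one_M$ is a stabilizer state.
\end{lemma}

We call the states in (iv) \emph{subspace states}.

For a polyhedral cone $\cC$, let $\gen(\cC)$ be the least number of vectors
whose nonnegative combinations give $\cC$. A face of $\cC$ is obtained by
turning some valid homogeneous linear inequalities into equations. It is
generated by those generators of $\cC$ that it contains. Consequently,
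\begin{align}\label{eq:monotone}
\gen(\cC')\le\gen(\cC)\quad\text{whenever $\cC'$ is a linear image of a face of $\cC$.}
\end{align}
By Farkas' lemma, the cone
$$
\cK:=\{H=H^*:\psi^*H\psi\ge0\text{ for every stabilizer state }\psi\}
$$
is minimally generated by the facet inequalities of $\STAB_{p,n}$. Thus
\begin{align}\label{eq:dual}
F_p(n)=\gen(\cK).
\end{align}
Let $f_0(P)$ be the number of vertices of a polyhedron $P=\{w:Aw\ge b\}$. For
each vertex $w$, the vector $(1,w)$ spans an extreme ray of the homogenization
of $P$, so
\begin{align}\label{eq:homogenize}
\gen\{(\tau,w):\tau\ge0,\ Aw\ge\tau b\}\ge f_0(P).
\end{align}

Let $A$ be an $s\times r$ matrix with rows $A_j$. A \emph{strict basis} of the
system $Aw\ge b$ is a set $B$ of $r$ row indices such that the submatrix $A_B$
is invertible and
$$
A_jA_B^{-1}b_B>b_j\quad(j\notin B).
$$
Different strict bases give different vertices $A_B^{-1}b_B$. A strict basis
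survives all sufficiently small perturbations of $A$. It is also unaffected by
an invertible linear change of variables, or by multiplying the inequalities
by positive numbers.

\begin{lemma}[Integer right-hand sides]\label{lem:rounding}
Let $A$ be an $s\times r$ matrix with entries in $\{0,1\}$ and no zero row,
where $r\le s$, and let $b\in\R^s$. There is $b'\in\Z^s$ with
$1\le b_j'<2^{s^3}$ such that the number of vertices of
$\{w\ge0:Aw\ge b'\}$ is at least the number of strict bases of $Aw\ge b$.
\end{lemma}

\section{The proof reduced to rectangle polyhedra}\label{sec:main-proof}

The upper bound in Theorem~\ref{thm:main} holds without any restriction
on $n$.

\begin{proposition}[Volume bound]\label{prop:volume}
For every prime $p$ and every $n\ge1$,
$$
F_p(n)\le(Cn^2d\log p)^{d^2/2}.
$$
\end{proposition}

We turn to the lower bound. A \emph{rectangle} over a finite $\Fp$-vector
space $E$ is a set
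$$
R=(x+L)\times(z+L)\subset E\times E,
$$
where $x,z\in E$ and $L\subset E$ is a subspace, called the \emph{direction}
of $R$. Rectangles of direction $\{0\}$ are called \emph{cells}. For a matrix
$w\in\R^{E\times E}$, let $w(R)$ be the sum of its entries over $R$. A
\emph{rectangle polyhedron of order $k$} is a set
\begin{align}\label{eq:P}
P=\{w\in\R^{\Fp^k\times\Fp^k}:w\ge0,\ w(R_j)\ge b_j\ (1\le j\le s)\},
\end{align}
where $R_1,\dots,R_s$ are rectangles over $\Fp^k$, the \emph{demands} $b_j$
are positive integers, and $w\ge0$ is meant entrywise.

The next proposition says that a rectangle polyhedron with a short enough
description can be repeated many times inside $\cK$.

\begin{proposition}[Replication]\label{prop:replication}
Let $P$ be a rectangle polyhedron of order $k\ge1$ with $s\ge1$ rectangles,
and let $\ell$ be an integer such that all demands are less than $2^\ell$. If
$$
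q:=p^{n-k-3}\ge10s\ell,
$$
then
\begin{align}\label{eq:replication}
F_p(n)\ge f_0(P)^{q^2/4}.
\end{align}
\end{proposition}

The last ingredient is a polyhedron for which $\log f_0(P)$ exceeds the
dimension $p^{2k}$ by a factor of order $k$.

\begin{proposition}[Many vertices]\label{prop:rectangle}
For every $m\ge1$ there is a rectangle polyhedron $P$ of order $k=2m+1$, with
$s\le p^{5m+2}$ rectangles and all demands less than $2^{s^3}$, such that
\begin{align}\label{eq:many-vertices}
\log_2f_0(P)\ge mp^{4m-4}.
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:volume}. Let $n\ge400$ and
$m:=\lfloor n/23\rfloor$. Then $m\ge n/25$ and $n-22m\ge n/23>17$. Take $P$
from Proposition~\ref{prop:rectangle} and put $\ell:=s^3$. We have
$$
q=p^{n-2m-4}\ge p^{20m+13}\ge10p^{20m+8}\ge10s\ell,
$$
so Proposition~\ref{prop:replication} applies. By \eqref{eq:replication} and
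\eqref{eq:many-vertices},
$$
\log_2F_p(n)\ge\frac14p^{2n-4m-8}\cdot mp^{4m-4}=\frac m4p^{2n-12}
\ge\frac{n\,d^2}{100\,p^{12}}.
$$
This is the asserted lower bound.
\end{proof}

\section{The volume bound}\label{sec:volume}

\begin{proof}[Proof of Proposition~\ref{prop:volume}]
Put $\nu:=d^2-1$. Choose one nonzero vector $a$ in each of the $\nu/(p-1)$
one-dimensional subspaces of $V\times V$. For $j\in\Fp$, let $\Pi_{a,j}$ be
the spectral projection of $D_a$ for the eigenvalue $e^{2\pi ij/p}$; it has
rank $d/p$. The $p-1$ operators $\Pi_{a,j}-\Pi_{a,0}$, $j\ne0$, have the same
complex span as $D_a,\dots,D_a^{p-1}$. As $a$ varies, they therefore form a
real basis of the traceless Hermitian matrices. Hence
$$
\rho\longmapsto\bigl(\Tr(\rho\,\Pi_{a,j})-\Tr(\rho\,\Pi_{a,0})\bigr)_{a,\;j\ne0}
$$
is an affine isomorphism from the Hermitian matrices of trace one onto
$\R^\nu$. Let $S$ be the image of $\STAB_{p,n}$.

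Consider a stabilizer state associated with $\cL$. Its coordinates with
$a\notin\cL$ vanish by Lemma~\ref{lem:stabilizer}(ii). The other $d-1$
coordinates belong to $\{-1,0,1\}$, because the state is an eigenvector of the
corresponding $D_a$. Thus $S$ is the convex hull of $N$ points of $\Z^\nu$ of
Euclidean norm at most $\sqrt d$.

The matrix $(p/d)\Pi_{a,j}$ is an average of stabilizer states associated with
a Lagrangian subspace containing $a$. Its image is the standard basis vector
$\mathbf e_{a,j}$ if $j\ne0$, and $-\sum_{j'\ne0}\mathbf e_{a,j'}$ if $j=0$.
So the origin is an interior point of $S$. The pyramids with apex at the
origin over the facets of $S$ have disjoint interiors. Each contains a
full-dimensional lattice simplex, whose volume is at least $1/\nu!$. Therefore
\begin{align}\label{eq:pyramids}
F_p(n)\le\nu!\,\vol(S).
\end{align}

Let $B_2^\nu$ be the Euclidean unit ball and let $\gamma$ be a standard
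Gaussian vector in $\R^\nu$. Urysohn's inequality \cite[Chapter~1]{Pisier}
states that
$$
\left(\frac{\vol(S)}{\vol(B_2^\nu)}\right)^{1/\nu}
\le\frac{\mathbb E\max_{x\in S}\ip{\gamma}{x}}{\mathbb E\lVert\gamma\rVert_2}.
$$
The numerator is the expected maximum of $N$ centered Gaussian variables of
variance at most $d$, so it is at most $\sqrt{2d\log N}$. Also
$\mathbb E\lVert\gamma\rVert_2\ge\sqrt\nu/C$ and
$\vol(B_2^\nu)^{1/\nu}\le C/\sqrt\nu$. It follows that
$$
\vol(S)^{1/\nu}\le\frac{C\sqrt{d\log N}}{\nu}.
$$
Insert this in \eqref{eq:pyramids}, and use $\nu!\le\nu^\nu$ and
$\log N\le3n^2\log p$.
\end{proof}

\section{Replication}\label{sec:replication}

We reach a Cartesian power of $P$ from the cone $\cK$ in three moves, each of
which is covered by \eqref{eq:monotone}. The first one discards all stabilizer
states other than the subspace states.

A real function $g$ on the set of subspaces of $V$ is \emph{quadratic} if
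\begin{align}\label{eq:quadratic}
g(M)=\sum_{v,v'\in V}H(v,v')\one_M(v)\one_M(v')
\end{align}
for some real matrix $H$, which may be taken symmetric. Grouping the pairs
$(v,v')$ by their span, we can write
\begin{align}\label{eq:mobius}
g(M)=\sum_{U\subset M,\ \dim U\le2}\widehat g(U),
\end{align}
where $U$ runs over subspaces and the numbers $\widehat g(U)$ do not depend on
$M$. Let $\cQ$ be the polyhedral cone of nonnegative quadratic functions.

\begin{lemma}[Subspace states]\label{lem:subspace}
The cone $\cQ$ is a linear image of $\cK$.
\end{lemma}

\begin{proof}
Send $H\in\cK$ to the function $M\mapsto\one_M^*H\one_M$. This function is
quadratic, with matrix $\operatorname{Re}H$, and it is nonnegative by
Lemma~\ref{lem:stabilizer}(iv).

To see that the map is onto, let $G$ be the Hermitian matrix defined by
$$
\psi^*G\psi=\sum_{v\in V}\bigl(|\psi_v|^2-\operatorname{Re}(\overline{\psi_0}\psi_v)\bigr).
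$$
Let $\psi$ be a stabilizer state. If $\psi_0=0$, the sum equals one. If
$\psi_0\ne0$, then Lemma~\ref{lem:stabilizer}(iii) shows that the support of
$\psi$ is a linear subspace and that every term is nonnegative. All terms
vanish exactly when $\psi$ is constant on its support. Thus $\psi^*G\psi$ is
zero on subspace states and positive on the finitely many other stabilizer
states. If $g\in\cQ$ is given by a real symmetric matrix $H$, then $H+tG$
belongs to $\cK$ for large $t$ and is mapped to $g$.
\end{proof}

The same proof applies when $\cK$ is replaced by the cone of nonnegative
affine functions on the convex hull of any set of stabilizer states containing
the subspace states. From now on we work only with $\cQ$, so the lower bound
holds for all these polytopes.

The second move produces rectangle inequalities with variable demands. Write
$$
V=\Fp^3\times E,\qquad E=E_0\times E_1,\qquad E_0=\Fp^k,\qquad|E_1|=q.
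$$
We regard $E_0$ as a subspace of $E$, and $E$ as a subspace of $V$.

\begin{lemma}[Marked rectangles]\label{lem:marked}
Let $Y$ be a set of at most $q$ labels. For each $y\in Y$, let
$L_y\subset E_0$ be a subspace, and let $X_y,Z_y\subset E$ be unions of cosets
of $L_y$. Let $\cR$ be the cone of all $(W,h)\in\R^{E\times E}\times\R^Y$ such
that $W\ge0$, $h\ge0$, and
\begin{align}\label{eq:marked}
W\bigl((x+L_y)\times(z+L_y)\bigr)\ge h_y\quad(y\in Y,\ x\in X_y,\ z\in Z_y).
\end{align}
Then $\cR$ is a linear image of a face of $\cQ$.
\end{lemma}

\begin{proof}
Let $V_0\subset V$ be the hyperplane on which the third coordinate vanishes.
For $x,z\in E$, put
$$
U_{xz}:=\spn\{(1,0,0;x),(0,1,0;z)\}\subset V_0.
$$
These planes are pairwise distinct; we call them \emph{active}. Since
$|Y|\le q$, we can choose vectors $e_y\in E$, $y\in Y$, in different cosets of
$E_0$. Define
$$
t_y:=(0,0,1;e_y),\qquad K_y:=L_y+\Fp t_y,\qquad
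\Omega_y:=L_y\cup\bigcup_{x\in X_y,\,z\in Z_y}(L_y+U_{xz}).
$$
The vectors $t_y$ are called \emph{markers}. The definitions give
\begin{gather}
t_{y'}-t_y\in E\setminus L_y\quad(y'\ne y),\qquad\Omega_y\cap E=L_y,\label{eq:markers}\\
U_{xz}\subset\Omega_y\iff x\in X_y\text{ and }z\in Z_y.\label{eq:allowed}
\end{gather}
Let $\cF$ be the face of $\cQ$ formed by the functions that vanish on
\begin{itemize}
\item[(a)] every subspace of dimension at most two that contains no marker and
is not an active plane;
\item[(b)] every subspace $K_y+\Fp v$ with $y\in Y$ and
$v\in\Omega_y\setminus L_y$.
\end{itemize}
We show that the linear map $g\mapsto(W,h)$ given by
\begin{align}\label{eq:readout}
W(x,z):=g(U_{xz}),\qquad h_y:=p\,g(K_y)
\end{align}
takes $\cF$ onto $\cR$.

Let $g\in\cF$. Clearly $W\ge0$ and $h\ge0$. Fix $y\in Y$, $x\in X_y$, and
$z\in Z_y$, and put $M:=K_y\oplus U_{xz}$. Then $M\cap E=L_y$, so $t_y$ is the
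only marker in $M$ by \eqref{eq:markers}. There are $p+1$ subspaces
$M_0,\dots,M_p$ strictly between $K_y$ and $M$. Each equals $K_y+\Fp v$ with
$0\ne v\in U_{xz}$, and is therefore of type (b).

A subspace $U\subset M$ of dimension at most two has an image of dimension
zero, one, or two in $M/K_y$. In the first case it lies in $K_y$ and in every
$M_i$. In the second case it lies in exactly one $M_i$ and not in $K_y$. In
the third case it is a complement of $K_y$ in $M$. Hence \eqref{eq:mobius}
gives
\begin{align}\label{eq:inclusion-exclusion}
g(M)=\sum_{i=0}^pg(M_i)-p\,g(K_y)+\sum_{U:\,U\oplus K_y=M}\widehat g(U).
\end{align}
A complement $U$ contains no marker, so all its proper subspaces are of type
(a). By \eqref{eq:mobius}, $\widehat g$ vanishes on these subspaces, and
$\widehat g(U)=g(U)$. This number is zero unless $U$ is active. The active
planes in $M$ are the $U_{x'z'}$ with $x'\in x+L_y$ and $z'\in z+L_y$, and all
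of them are complements of $K_y$. Thus \eqref{eq:inclusion-exclusion} reads
$$
g(M)=W\bigl((x+L_y)\times(z+L_y)\bigr)-h_y.
$$
Since $g(M)\ge0$, this proves \eqref{eq:marked}.

Conversely, let $(W,h)\in\cR$. For $t>0$, define
\begin{align}\label{eq:lift}
g(M):={}&\sum_{x,z:\,U_{xz}\subset M}W(x,z)
+\sum_{y:\,t_y\in M}\frac{h_y}{p(p-1)}\left(p-\frac{|M\cap V_0|}{|L_y|}\right)\\
&+t\sum_{y:\,t_y\in M}|M\cap(V_0\setminus\Omega_y)|.\notag
\end{align}
Each of the three sums is a linear combination of products
$\one_M(v)\one_M(v')$, so $g$ is quadratic. There are finitely many subspaces,
and we choose $t$ so large that $g(M)\ge0$ whenever the last sum is nonzero.
Also $g(M)\ge0$ if $M$ contains no marker.

In the remaining case, $t_y\in M$ for some $y$, and
$M\cap V_0\subset\Omega_y$. By \eqref{eq:markers}, $M\cap E\subset L_y$, and
$M$ contains no other marker. Since $E$ has codimension two in $V_0$,
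$$
|M\cap V_0|\le p^2|M\cap E|\le p^2|L_y|.
$$
If $|M\cap V_0|\le p|L_y|$, every term of \eqref{eq:lift} is nonnegative.
Otherwise both inequalities above are equalities, because all the
cardinalities are powers of $p$. Then $M\cap V_0=L_y+U_{xz}$ for some $x,z$,
and \eqref{eq:allowed} gives $x\in X_y$ and $z\in Z_y$. In this case
$$
g(M)=W\bigl((x+L_y)\times(z+L_y)\bigr)-h_y\ge0
$$
by \eqref{eq:marked}. Hence $g\in\cQ$.

On a subspace of type (a), all the sums in \eqref{eq:lift} are empty. If
$M=K_y+\Fp v$ is of type (b), then $v\in V_0\setminus E$. So $t_y$ is the only
marker in $M$, and $M\cap V_0=L_y+\Fp v$ is a subset of $\Omega_y$ of size
$p|L_y|$ which contains no active plane. Again $g(M)=0$, and thus $g\in\cF$.
Finally, \eqref{eq:lift} gives $g(U_{xz})=W(x,z)$ and $g(K_y)=h_y/p$, as
required by \eqref{eq:readout}.
\end{proof}

The third move fixes the ratios of the demands $h_y$.

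\begin{proof}[Proof of Proposition~\ref{prop:replication}]
Let $P$ be as in \eqref{eq:P}. Let $\cB$ be the set of positive integers of
the form
$$
\lfloor b_j/2^i\rfloor\quad\text{or}\quad2\lfloor b_j/2^{i+1}\rfloor
\qquad(1\le j\le s,\ 0\le i<\ell).
$$
Then $|\cB|\le2s\ell$, and $\cB$ contains $1,b_1,\dots,b_s$. Every $b\in\cB$
with $b>1$ is a sum $b'+b''$ of two elements of $\cB$: take $b'=b''=b/2$ if
$b$ is even, and $b'=b-1$, $b''=1$ if $b$ is odd.

We use three kinds of labels. For $1\le j\le s$, there is a label
$\mathsf r_j$ whose subspace is the direction of $R_j$. For $b\in\cB$, there
is a label $\mathsf c_b$ with subspace $\{0\}$. For $b\in\cB\setminus\{1\}$,
there is a label $\mathsf a_b$ with subspace $E_0$. The relations to be imposed
are
\begin{align}\label{eq:relations}
h_{\mathsf r_j}=h_{\mathsf c_{b_j}}\quad(1\le j\le s),\qquad
h_{\mathsf a_b}=h_{\mathsf c_b},\quad
h_{\mathsf a_b}=h_{\mathsf c_{b'}}+h_{\mathsf c_{b''}}\quad(b\in\cB\setminus\{1\}).
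\end{align}
Put $\tau:=h_{\mathsf c_1}$. By induction on $b$, these relations are
equivalent to
\begin{align}\label{eq:rigid}
h_{\mathsf r_j}=\tau b_j,\qquad h_{\mathsf c_b}=\tau b,\qquad h_{\mathsf a_b}=\tau b
\end{align}
for all labels. The number of labels and the number of relations are both at
most $s+2|\cB|\le5s\ell\le q/2$. Assign to each relation its own element of
$E_1$, and let $I\subset E_1$ be the set of unassigned elements. Then
$|I|\ge q/2$.

View $W\in\R^{E\times E}$ as an array of blocks
$W_{ii'}\in\R^{E_0\times E_0}$, indexed by $i,i'\in E_1$. We shall take
$$
X_y:=\bigcup_{i\in E_1}X_y^i\times\{i\},\qquad
Z_y:=\bigcup_{i\in E_1}Z_y^i\times\{i\},
$$
where $X_y^i,Z_y^i\subset E_0$ are empty unless they are specified below.
Since $L_y\subset E_0$, each inequality \eqref{eq:marked} involves a single
block $W_{ii'}$, and comes from a pair in $X_y^i\times Z_y^{i'}$. Together
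with these sets we specify the equations of a face of $\cR$.

For $i\in I$ and $1\le j\le s$, choose the sets so that
$X_{\mathsf r_j}^i\times Z_{\mathsf r_j}^i=R_j$. For $i,i'\in I$, the
inequalities \eqref{eq:marked} on $W_{ii'}$ are then exactly
\begin{align}\label{eq:free-blocks}
W_{ii'}(R_j)\ge h_{\mathsf r_j}\quad(1\le j\le s).
\end{align}

If $i$ is assigned to a relation $h_y=h_{y'}$, put $X_y^i=Z_y^i:=L_y$ and
$X_{y'}^i=Z_{y'}^i:=L_{y'}$. The inequalities \eqref{eq:marked} on $W_{ii}$
are
$$
W_{ii}(L_y\times L_y)\ge h_y,\qquad W_{ii}(L_{y'}\times L_{y'})\ge h_{y'}.
$$
We require equality in both, and we require all entries of $W_{ii}$ other than
$W_{ii}(0,0)$ to vanish. For a given $h\ge0$, such a block exists if and only
if $h_y=h_{y'}$.

Suppose that $i$ is assigned to a relation
$h_{\mathsf a_b}=h_{\mathsf c_{b'}}+h_{\mathsf c_{b''}}$, and fix
$0\ne e\in E_0$. Put $X_{\mathsf a_b}^i=Z_{\mathsf a_b}^i:=E_0$ and
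$X_{\mathsf c_{b'}}^i=X_{\mathsf c_{b''}}^i:=\{0\}$. If $b'\ne b''$, put
$Z_{\mathsf c_{b'}}^i:=\{0\}$ and $Z_{\mathsf c_{b''}}^i:=\{e\}$; if $b'=b''$,
put $Z_{\mathsf c_{b'}}^i:=\{0,e\}$. In both cases the inequalities
\eqref{eq:marked} on $W_{ii}$ are
$$
W_{ii}(E_0\times E_0)\ge h_{\mathsf a_b},\qquad
W_{ii}(0,0)\ge h_{\mathsf c_{b'}},\qquad W_{ii}(0,e)\ge h_{\mathsf c_{b''}}.
$$
We require equality in all three, and we require all entries other than
$W_{ii}(0,0)$ and $W_{ii}(0,e)$ to vanish. Again, such a block exists if and
only if the relation holds.

These requirements define a face of $\cR$ on which \eqref{eq:rigid} holds.
Project this face to the coordinates $\tau$ and $(W_{ii'})_{i,i'\in I}$. By
\eqref{eq:free-blocks}, the image is contained in
$$
\cC:=\bigl\{(\tau,(W_{ii'})_{i,i'\in I}):\tau\ge0,\ W_{ii'}\ge0,\
W_{ii'}(R_j)\ge\tau b_j\text{ for all }i,i',j\bigr\}.
$$
Every point of $\cC$ is attained. Indeed, define $h$ by \eqref{eq:rigid}, fill
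the blocks $W_{ii}$, $i\notin I$, as required above, and give every entry of
every remaining block the value $\max_yh_y$.

The cone $\cC$ is the homogenization of the Cartesian power $P^{I\times I}$.
Combining \eqref{eq:monotone}--\eqref{eq:homogenize} with
Lemmas~\ref{lem:subspace} and~\ref{lem:marked}, we obtain
$$
F_p(n)=\gen(\cK)\ge\gen(\cQ)\ge\gen(\cR)\ge\gen(\cC)\ge f_0(P)^{|I|^2}.
$$
Since $|I|\ge q/2$, this proves \eqref{eq:replication}.
\end{proof}

\section{A rectangle polyhedron with many vertices}\label{sec:rectangle}

This section proves Proposition~\ref{prop:rectangle}. We identify a rectangle
$R$ with its indicator matrix, so that $w(R)=\ip{R}{w}$ for the entrywise
inner product. The tensor product of rectangles over two spaces, with
directions $L$ and $L'$, is a rectangle over their product, with direction
$L\times L'$. We write $\Delta_{aa'}$, $a,a'\in\Fp$, for the cells over $\Fp$.

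Let $\Sigma:=\Fp^2$, and define $\theta:\Sigma\to\R$ by
$$
\theta(0,0)=\theta(1,1)=1,\qquad\theta(0,1)=-1,
$$
and $\theta=0$ elsewhere. For $Z\in\R^{\Sigma\times\Sigma}$, put
$$
\omega(Z):=\sum_{\sigma\in\Sigma}\theta(\sigma)Z(\sigma,\sigma).
$$

\medskip
\paragraph{Claim 1: a basis of rectangles.}
The space $\R^{\Sigma\times\Sigma}$ has a basis $\phi_1,\dots,\phi_{p^4}$ of
rectangles such that $\omega(\phi_1)=1$ and $\omega(\phi_i)=0$ for $i>1$. In
other words, $\omega(Z)$ is the coefficient of $\phi_1$ in $Z$.

\begin{proof}
Call a cell $(\sigma,\sigma)$ special if $\theta(\sigma)\ne0$, and order the
three special cells as $\sigma=(0,0),(0,1),(1,1)$. Let $\phi_1$ be the first
special cell. Let $\phi_2:=\Gamma\times\Gamma$ and
$\phi_3:=\Gamma'\times\Gamma'$, where $\Gamma:=\{0\}\times\Fp$ and
$\Gamma':=\Fp\times\{1\}$. The restrictions of $\phi_1,\phi_2,\phi_3$ to the
special cells are
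$$
(1,0,0),\qquad(1,1,0),\qquad(0,1,1).
$$
They are linearly independent, and $\omega$ takes the values $1,0,0$ on them.
The $p^4-3$ cells that are not special complete the basis.
\end{proof}

\paragraph{Claim 2: exponentially many slopes.}
For every $j\ge0$ there are rectangles $\Psi_\eps$ over $\Fp\times\Sigma^j$,
indexed by $\eps\in\{0,1\}^j$, such that
\begin{align}\label{eq:slopes}
(\mathrm{id}\otimes\omega^{\otimes j})(\Psi_\eps)
=\alpha_\eps(\Delta_{00}-\lambda_\eps\Delta_{11}).
\end{align}
Here $\alpha_\eps>0$, the $2^j$ numbers $\lambda_\eps\ge0$ are distinct, and
one of them is zero.

\begin{proof}
Put $\pi_0(a,a'):=(a,a')$ and $\pi_1(a,a'):=(a',a)$. Consider the subspace
$$
S_\eps:=\bigl\{\bigl(a_0;\pi_{\eps_1}(a_0,a_1),\dots,\pi_{\eps_j}(a_{j-1},a_j)\bigr):
a_0,\dots,a_j\in\Fp,\ a_j=0\bigr\}
$$
of $\Fp\times\Sigma^j$, and let $\Psi_\eps:=S_\eps\times S_\eps$. The entry
$(a,a')$ of the left-hand side of \eqref{eq:slopes} is
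$$
\sum_{\sigma\in\Sigma^j}\theta(\sigma_1)\cdots\theta(\sigma_j)\,
\one_{S_\eps}(a;\sigma)\one_{S_\eps}(a';\sigma).
$$
A point of $S_\eps$ is determined by its component in $\Sigma^j$, so this
entry vanishes for $a\ne a'$. For $a=a'$ it equals
\begin{align}\label{eq:paths}
\sum_{\substack{a_0,\dots,a_j\in\Fp\\a_0=a,\ a_j=0}}\ \prod_{i=1}^j
\theta\bigl(\pi_{\eps_i}(a_{i-1},a_i)\bigr).
\end{align}
Only sequences with all $a_i\in\{0,1\}$ contribute. For $a,a'\in\{0,1\}$,
regarded as integers,
$$
\theta(\pi_e(a,a'))=(-1)^{a+a'}T_e(a,a')\quad(e\in\{0,1\}),\qquad
T_0:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
T_1:=\begin{pmatrix}1&0\\1&1\end{pmatrix},
$$
with rows and columns indexed by $0,1$. The signs in \eqref{eq:paths}
telescope to $(-1)^a$. The left-hand side of \eqref{eq:slopes} is therefore
$\alpha_\eps\Delta_{00}-\beta_\eps\Delta_{11}$, where
$$
\begin{pmatrix}\alpha_\eps\\\beta_\eps\end{pmatrix}
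:=T_{\eps_1}\cdots T_{\eps_j}\begin{pmatrix}1\\0\end{pmatrix}.
$$

The rest is the familiar argument for the Calkin--Wilf tree \cite{CW}. The
integers $\alpha_\eps\ge1$ and $\beta_\eps\ge0$ are coprime, since
$T_0,T_1\in\mathrm{SL}_2(\Z)$. Hence $\lambda_\eps:=\beta_\eps/\alpha_\eps$
determines both of them. For $j\ge1$, we have $\alpha_\eps>\beta_\eps$ if
$\eps_1=0$, and $\alpha_\eps\le\beta_\eps$ if $\eps_1=1$. Thus the vector
determines $\eps_1$. Applying $T_{\eps_1}^{-1}$ and repeating, we recover the
whole word $\eps$. Finally, $\lambda_\eps=0$ for the word containing no $1$.
\end{proof}

\paragraph{Claim 3: one polygon.}
With the numbers from Claim~2, the system
\begin{align}\label{eq:polygon}
\alpha_\eps(\zeta_{00}-\lambda_\eps\zeta_{11})\ge-\alpha_\eps\lambda_\eps^2
\quad(\eps\in\{0,1\}^j),\qquad
\zeta_{aa'}\ge0\quad((a,a')\ne(0,0))
\end{align}
in the variable $\zeta\in\R^{\Fp\times\Fp}$ has at least $2^j$ strict bases.

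\begin{proof}
At $\zeta=0$, the tight inequalities are the $p^2-1$ sign conditions and the
inequality with $\lambda_\eps=0$. They form a strict basis. Next, let
$\lambda'<\lambda''$ be consecutive members of the set of slopes. Put
$$
\zeta_{00}:=\lambda'\lambda'',\qquad\zeta_{11}:=\lambda'+\lambda''>0,
$$
and let all other entries be zero. Then
$$
\zeta_{00}-\lambda_\eps\zeta_{11}+\lambda_\eps^2
=(\lambda_\eps-\lambda')(\lambda_\eps-\lambda''),
$$
which vanishes for the two chosen slopes and is positive for the others. These
two inequalities and the $p^2-2$ tight sign conditions form a strict basis.
There are $2^j-1$ consecutive pairs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rectangle}]
Identify $\Fp^k$ with $\Fp\times\Sigma^m$, so that
$$
\R^{\Fp^k\times\Fp^k}=\R^{\Fp\times\Fp}\otimes(\R^{\Sigma\times\Sigma})^{\otimes m}.
$$
For a word $u\in\{1,\dots,p^4\}^m$, put
$$
\phi_u:=\phi_{u_1}\otimes\dots\otimes\phi_{u_m},\qquad
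J(u):=\{i:u_i=1\},\qquad|u|:=|J(u)|.
$$
By Claim~1, every matrix $R$ has a unique expansion $R=\sum_uR^u\otimes\phi_u$
with $R^u\in\R^{\Fp\times\Fp}$. The numbers
$\xi^u_{aa'}:=\ip{\Delta_{aa'}\otimes\phi_u}{w}$ form a system of linear
coordinates for $w$, and
\begin{align}\label{eq:pairing}
\ip Rw=\sum_u\ip{R^u}{\xi^u}.
\end{align}

Fix $u$. For a rectangle $\Psi$ over $\Fp\times\Sigma^{J(u)}$, form the
rectangle
\begin{align}\label{eq:extension}
R:=\Psi\otimes\bigotimes_{i\notin J(u)}\phi_{u_i}
\end{align}
over $\Fp^k$, with each factor in its own position. If $R^{u'}\ne0$, then $u'$
agrees with $u$ outside $J(u)$. Hence $J(u')\subset J(u)$, with equality only
for $u'=u$. Together with Claim~1, this gives
\begin{align}\label{eq:triangular}
R^u=(\mathrm{id}\otimes\omega^{\otimes|u|})(\Psi),\qquad
R^{u'}=0\quad\text{if }u'\ne u\text{ and }|u'|\ge|u|.
\end{align}

We attach to $u$ a group of $2^{|u|}+p^2-1$ rectangles \eqref{eq:extension},
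and to each of them a number $\eta_R$. First take $\Psi=\Psi_\eps$ from
Claim~2, with $j=|u|$, and put $\eta_R:=-\alpha_\eps\lambda_\eps^2$. Then take
$\Psi=\Delta_{aa'}\otimes\phi_1^{\otimes|u|}$ for $(a,a')\ne(0,0)$, so that
$R^u=\Delta_{aa'}$, and put $\eta_R:=0$. By \eqref{eq:slopes} and
\eqref{eq:triangular}, the inequalities
\begin{align}\label{eq:limit}
\ip{R^u}{\zeta^u}\ge\eta_R\quad(R\text{ in the group of }u)
\end{align}
are exactly the system \eqref{eq:polygon} in the variable $\zeta^u$. Different
words involve disjoint sets of variables. By Claim~3, the system formed by
\eqref{eq:limit} for all $u$ has at least
\begin{align}\label{eq:count}
\prod_u2^{|u|}=2^{mp^{4(m-1)}}
\end{align}
strict bases. The equality holds because each of the $m$ positions carries the
letter $1$ in exactly $p^{4(m-1)}$ words.

For $t>1$, consider now the system of rectangle inequalities
\begin{align}\label{eq:deformed}
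w(R)\ge t^{|u|}\eta_R\quad(u\in\{1,\dots,p^4\}^m,\ R\text{ in the group of }u).
\end{align}
Substitute $\xi^u=t^{|u|}\zeta^u$, and divide the inequalities in the group of
$u$ by $t^{|u|}$. By \eqref{eq:pairing} and \eqref{eq:triangular}, they become
$$
\ip{R^u}{\zeta^u}+\sum_{u':\,|u'|<|u|}t^{|u'|-|u|}\ip{R^{u'}}{\zeta^{u'}}\ge\eta_R.
$$
As $t\to\infty$, the coefficients converge to those of \eqref{eq:limit}. For
sufficiently large $t$, each of the finitely many strict bases counted in
\eqref{eq:count} is therefore a strict basis of \eqref{eq:deformed}.

The number of inequalities in \eqref{eq:deformed} is
$$
s=\sum_u(2^{|u|}+p^2-1)=(p^4+1)^m+(p^2-1)p^{4m},
$$
so that $p^{2k}\le s\le p^{5m+2}$. In the original variables $w$, the
coefficient matrix has entries in $\{0,1\}$ and no zero row.
Lemma~\ref{lem:rounding} now supplies positive integer demands, all less than
$2^{s^3}$, for which the rectangle polyhedron \eqref{eq:P} satisfies
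\eqref{eq:many-vertices}.
\end{proof}

\appendix
\section{Integer right-hand sides}\label{sec:rounding}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
Consider the following conditions on $h\in\R^s$. We require $h>0$ and, for
every strict basis $B$ of $Aw\ge b$,
\begin{align}\label{eq:type}
|\det A_B|\,A_B^{-1}h_B>0,\qquad
|\det A_B|\,(A_jA_B^{-1}h_B-h_j)>0\quad(j\notin B),
\end{align}
where vector inequalities are meant coordinatewise. Write all these conditions
as $Gh>0$. By Cramer's rule, each entry of $G$ is $0$, $1$, or a minor of $A$
up to sign. It is thus an integer of absolute value at most $r!$.

Let $\one$ denote an all-ones vector. The vector $h=b+tA\one$ satisfies $Gh>0$
for large $t$. Indeed, $A\one>0$, the point $A_B^{-1}h_B$ equals
$A_B^{-1}b_B+t\one$, and the second expression in \eqref{eq:type} does not
depend on $t$. By homogeneity, the polyhedron $\{h:Gh\ge\one\}$ is nonempty.
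It lies in the positive orthant, so it has a vertex $G_0^{-1}\one$, where
$G_0$ is an invertible $s\times s$ submatrix of $G$. Put
$$
b':=|\det G_0|\,G_0^{-1}\one.
$$
Then $b'\in\Z^s$ and $Gb'>0$. Cramer's rule and the inequality
$\log_2s\le s-1$ give
$$
1\le b_j'\le s!\,(r!)^s\le s^{s+s^2}<2^{s^3}.
$$
By \eqref{eq:type}, every strict basis $B$ of $Aw\ge b$ is a strict basis of
$Aw\ge b'$, and the point $A_B^{-1}b_B'$ has positive coordinates. These
points are distinct vertices of $\{w\ge0:Aw\ge b'\}$.
\end{proof}

\end{document}
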